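\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[A monotonicity formula for autonomous Beltrami equations]
{A monotonicity formula and sharp H\"older regularity for autonomous
Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 30C62, 35B65}
\keywords{Autonomous Beltrami equation, sharp H\"older regularity,
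quasiregular mapping, monotonicity formula}

\begin{document}

\begin{abstract}
Let $\HH:\C\to\C$ be $k$-Lipschitz, $0<k<1$, and put $K=(1+k)/(1-k)$.
Huang and Zhu recently showed that the $W^{1,2}_{\loc}$ solutions of
$f_{\bar z}=\HH(f_z)$ are of class $C^{1,\gamma}_{\loc}$ with the optimal
exponent $\gamma=3/(2K+1)$. We give a short, elementary proof. The scaled
integral of $kJ_{f_z}+J_{f_{\bar z}}$ over a disk, corrected by the squared
modulus of a single Fourier coefficient of $f$, is monotone in the radius.
This gives the endpoint exponent directly, with an explicit constant in
the energy decay.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Much of the regularity theory of planar elliptic equations goes back to
an argument of Morrey \cite{Morrey}. The Jacobian of a quasiregular map
controls the square of its differential, while the integral of the
Jacobian over a disk depends only on boundary values. Together these
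facts give a differential inequality in the radius, and hence power decay
of the energy and H\"older continuity; see \cite[Section~3.10]{AIM}. If
the map is itself a derivative, the equality of mixed partial derivatives
is extra information, and the exponent can improve. Baernstein and Kovalev
\cite{BK} showed this for gradient mappings by means of Fourier series on
circles.

This paper concerns the autonomous Beltrami equation
\begin{equation}\label{eq:autonomous}
  f_{\bar z}=\HH(f_z)\qquad\text{a.e. in a domain }\Omega\subset\C,
\end{equation}
whose structure field $\HH:\C\to\C$ is subject only to the condition
\begin{equation}\label{eq:lipschitz}
  |\HH(\zeta)-\HH(\zeta')|\le k|\zeta-\zeta'|
  \qquad(\zeta,\zeta'\in\C),\qquad 0<k<1.
\end{equation}
Throughout,
\begin{equation}\label{eq:parameters}
  K=\frac{1+k}{1-k},\qquad
  \gamma=\frac{3}{2K+1}=\frac{3(1-k)}{3+k},\qquad
  \delta=\gamma-\frac1K=\frac{k(K+1)}{K(2K+1)}>0.
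\end{equation}
The directional derivatives of a solution are $K$-quasiregular, so
Morrey's theorem gives $f\in C^{1,1/K}_{\loc}$. Astala, Clop, Faraco,
J\"a\"askel\"ainen and Koski found that more is true.

\begin{theoremA}[{\cite[Theorem~1]{ACFJK20}}]
If \eqref{eq:lipschitz} holds, then the $W^{1,2}_{\loc}$ solutions of
\eqref{eq:autonomous} are of class $C^{1,\alpha_K}_{\loc}$ with
\[
  \alpha_K=\min\left\{\frac4{3K+1},\frac{K+1}{3K-1}\right\}.
\]
\end{theoremA}

They observed that $f_\gamma(z)=z^2|z|^{\gamma-1}$ solves an equation of
this type, and conjectured that $\gamma$ is the true exponent. The
conjecture was settled by Huang and Zhu \cite[Theorem~1.1]{HZ}. Our purpose
is to give a simpler proof of their result.

\begin{theorem}[Huang--Zhu]\label{thm:natural}
Assume \eqref{eq:lipschitz}. If $f\in W^{1,2}_{\loc}(\Omega,\C)$ is a
solution of \eqref{eq:autonomous}, then
\[
  f\in W^{2,2}_{\loc}(\Omega,\C)\cap C^{1,\gamma}_{\loc}(\Omega,\C),
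\]
and $f$ satisfies the estimates \eqref{eq:main-energy} and
\eqref{eq:main-holder} below. For no $k\in(0,1)$ can $\gamma$ be replaced
by a larger exponent.
\end{theorem}

The equation enters only through one inequality for the second
derivatives. For a complex-valued map $\varphi$, let
\[
  \|D\varphi\|=|\varphi_z|+|\varphi_{\bar z}|,\qquad
  J_\varphi=|\varphi_z|^2-|\varphi_{\bar z}|^2
\]
be the operator norm and the determinant of its differential. Single bars,
as in $|Df|$ and $|D^2f|$, denote Frobenius norms, and
$[v]_{a,U}=\sup\{|v(x)-v(y)|/|x-y|^a:x,y\in U,\ x\ne y\}$.

\begin{theorem}\label{thm:estimates}
Let $f\in W^{2,2}_{\loc}(\Omega,\C)$ satisfy
\begin{equation}\label{eq:hypothesis}
  \|Df_{\bar z}\|\le k\|Df_z\|\qquad\text{a.e. in }\Omega.
\end{equation}
Then $f\in C^{1,\gamma}_{\loc}(\Omega,\C)$. If $B(z_0,R)\Subset\Omega$ and
$0<r\le R$, then
\begin{equation}\label{eq:main-energy}
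  \int_{B(z_0,r)}|D^2f|^2\dA
  \le 6K\left(\frac rR\right)^{2\gamma}\int_{B(z_0,R)}|D^2f|^2\dA.
\end{equation}
If $B(z_0,2R)\Subset\Omega$, then, with $C_k$ depending only on $k$,
\begin{equation}\label{eq:main-holder}
  [Df]_{\gamma,B(z_0,R)}
  \le C_kR^{-\gamma}\left(\int_{B(z_0,2R)}|D^2f|^2\dA\right)^{1/2}.
\end{equation}
\end{theorem}

Condition \eqref{eq:hypothesis} holds whenever
$|\partial_ef_{\bar z}|\le k|\partial_ef_z|$ for all unit vectors $e$.
Thus Theorem~\ref{thm:estimates} contains \cite[Theorem~1.2]{HZ}, the
version of the result for maps with quasiregular directional derivatives.

Both theorems come from a monotonicity formula. For
$B(z_0,R)\Subset\Omega$ and $0<r<R$, define
\begin{align}
  \psi(r)&=\frac1{2\pi r^{1+\gamma}}\int_0^{2\pi}
  f(z_0+re^{i\vartheta})e^{-2i\vartheta}\,\dd\vartheta,\nonumber\\
  \Phi(r)&=\frac1{\pi r^{2\gamma}}\int_{B(z_0,r)}
  \bigl(kJ_{f_z}+J_{f_{\bar z}}\bigr)\dA+6\delta\,|\psi(r)|^2.
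  \label{eq:Phi}
\end{align}
The number $\psi(r)$ is the amplitude with which the extremal map
$f_\gamma(z-z_0)$ occurs in $f$ on the circle of radius $r$.

\begin{theorem}\label{thm:monotone}
Under the hypotheses of Theorem~\ref{thm:estimates}, $\Phi$ is
nondecreasing on $(0,R)$, and
\begin{equation}\label{eq:comparison}
  \frac kK\,I(r)\le\Phi(r)\le 2k\,I(r),\qquad\text{where}\quad
  I(r)=\frac1{\pi r^{2\gamma}}\int_{B(z_0,r)}\|Df_z\|^2\dA.
\end{equation}
\end{theorem}

Here is the idea of the proof. We run Morrey's argument for the density
$kJ_{f_z}+J_{f_{\bar z}}$, with the exponent $\gamma$ in place of $1/K$.
In the Fourier expansion on a circle, only two terms then have the wrong
sign, namely the $e^{i\vartheta}$ coefficients of $f_{\bar z}$ and $f_z$.
The first is absorbed by the $e^{-i\vartheta}$ coefficient of $f_z$, to
which it is equal. The second combines with the $e^{3i\vartheta}$
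coefficient of $f_{\bar z}$ into a square plus an exact derivative. That
derivative is the one supplied by the last term of \eqref{eq:Phi}.

The proof in \cite{HZ} factors the Fourier--Mellin symbol of a weighted
quadratic form and derives weighted estimates for all exponents below
$\gamma$, using an average over centers. Two of these subcritical
estimates then determine the sign of a flux at the inner end of a
logarithmic cylinder, and the endpoint is recovered annulus by annulus.
None of these steps is needed here. The function $\Phi$ is comparable to
the scaled energy at every radius, so nothing has to be known in advance
about $f$ near the center.

Several ingredients are borrowed. From \cite{ACFJK20} we take condition
\eqref{eq:hypothesis}, the example $f_\gamma$, the density
$kJ_{f_z}+J_{f_{\bar z}}$, and the method of treating this density on
circles, with the low Fourier modes linked through the mixed derivative.
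Lemma~\ref{lem:pointwise} is a variant of the pointwise estimate used
there. The use of Fourier series to improve Morrey's exponent goes back to
\cite{BK}. From \cite{HZ} we learned that the second angular mode of $f$
is the decisive one and that a boundary term should be kept. Adding a
boundary term to a scaled energy is also familiar from Weiss's
monotonicity formula \cite{Weiss}. What is new is that a single nonnegative
correction makes the energy of \cite{ACFJK20} monotone at the sharp
exponent.

The applications in \cite{HZ} to Leray--Lions equations and to entire
solutions are deduced there from the statements of
Theorems~\ref{thm:natural} and~\ref{thm:estimates}, and we do not repeat
them. The monotonicity formula has one further consequence, which
characterizes the extremal map.

\begin{corollary}\label{cor:equality}
In Theorem~\ref{thm:monotone}, $\Phi$ is constant on $(0,R)$ if and only if
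$f(z)=L(z)+Af_\gamma(z-z_0)$ in $B(z_0,R)$ for some real affine map $L$
and some $A\in\C$.
\end{corollary}

Section~\ref{sec:preliminaries} collects three standard lemmas and the
pointwise bound for the Jacobian density. Theorem~\ref{thm:monotone} is
proved in Section~\ref{subsec:monotone}. Theorem~\ref{thm:estimates},
Theorem~\ref{thm:natural} and Corollary~\ref{cor:equality} follow in
Sections~\ref{subsec:endpoint}, \ref{subsec:natural}
and~\ref{subsec:equality}, respectively.

\section{Preliminaries and the Jacobian density}\label{sec:preliminaries}

\subsection{Derivatives and norms}
For $f\in W^{2,2}_{\loc}$ we use the continuous representative and write
\[
  g=f_z,\qquad h=f_{\bar z},\qquad j=kJ_g+J_h.
\]
The maps $g$ and $h$ lie in $W^{1,2}_{\loc}$, and
$g_{\bar z}=h_z=f_{z\bar z}$. The Hessian satisfies
\[
  |D^2f|^2=|f_{xx}|^2+2|f_{xy}|^2+|f_{yy}|^2
  =4\bigl(|f_{zz}|^2+2|f_{z\bar z}|^2+|f_{\bar z\bar z}|^2\bigr).
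\]
The right-hand side is at most $4\|Dg\|^2+4\|Dh\|^2$. Also
$\|Dg\|^2\le\frac32(|f_{zz}|^2+2|f_{z\bar z}|^2)$ by the Cauchy--Schwarz
inequality. Hence \eqref{eq:hypothesis} implies
\begin{equation}\label{eq:norms}
  \tfrac83\|Dg\|^2\le|D^2f|^2\le8\|Dg\|^2.
\end{equation}

\subsection{Energy decay and difference quotients}
The first lemma is the classical Dirichlet growth theorem
\cite{Morrey,Campanato}.

\begin{lemma}\label{lem:morrey}
Let $0<a<1$ and $v\in W^{1,2}(B(z_0,2R),\R^N)$. If
\[
  \int_{B(y,\rho)}|Dv|^2\dA\le M^2\rho^{2a}
  \qquad\text{whenever }y\in B(z_0,R)\text{ and }0<\rho\le R,
\]
then a representative of $v$ satisfies $[v]_{a,B(z_0,R)}\le C_aM$.
\end{lemma}
\begin{proof}
By Poincar\'e's inequality, the mean of $v$ over such a disk $B(y,\rho)$
differs by at most $CM\rho^a$ from its mean over any subdisk of half the
radius. Summing over concentric disks, we see that it differs by at most
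$C_aM\rho^a$ from $v(y)$ if $y$ is a Lebesgue point. For Lebesgue points
$x,y\in B(z_0,R)$ at distance $d\le R/2$, both $B(x,d)$ and $B(y,d)$ lie in
$B(x,2d)$, so $|v(x)-v(y)|\le C_aMd^a$. Extend $v$ by continuity. For more
distant points, cut the segment between them into four equal parts.
\end{proof}

The next lemma is also known; see \cite[Proposition~2.1]{ACFJK17} and
\cite[Section~3]{ACFJK20}.

\begin{lemma}\label{lem:natural}
If $f\in W^{1,2}_{\loc}(\Omega,\C)$ solves \eqref{eq:autonomous} and
\eqref{eq:lipschitz} holds, then $f\in W^{2,2}_{\loc}(\Omega,\C)$ and $f$
satisfies \eqref{eq:hypothesis}.
\end{lemma}
\begin{proof}
Fix a real $\eta\in C_c^\infty(\Omega)$ and a unit vector $e$. For small
$t>0$ put $F(z)=(f(z+te)-f(z))/t$. By \eqref{eq:autonomous} and
\eqref{eq:lipschitz}, we have $|F_{\bar z}|\le k|F_z|$ a.e.\ on the support
of $\eta$. Plancherel's theorem gives
$\|(\eta F)_z\|_{L^2}=\|(\eta F)_{\bar z}\|_{L^2}$, and therefore
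\[
  \|\eta F_z\|_{L^2}\le k\|\eta F_z\|_{L^2}+\|F\nabla\eta\|_{L^2}.
\]
The last term stays bounded as $t\to0$, since $f\in W^{1,2}_{\loc}$. Thus
the difference quotients $F_z$ and $F_{\bar z}$ of $f_z$ and $f_{\bar z}$
are bounded in $L^2_{\loc}$, and $f\in W^{2,2}_{\loc}$. These quotients
then converge in $L^2_{\loc}$ to $\partial_eg$ and $\partial_eh$, so
$|\partial_eh|\le k|\partial_eg|\le k\|Dg\|$ a.e. Take the supremum over a
countable dense set of directions $e$.
\end{proof}

\subsection{A pointwise bound for the Jacobian density}

\begin{lemma}\label{lem:pointwise}
If $f\in W^{2,2}_{\loc}$ satisfies \eqref{eq:hypothesis}, then
\begin{equation}\label{eq:pointwise}
  \frac1K\bigl(k\|Dg\|^2+\|Dh\|^2\bigr)\le j\le k\|Dg\|^2
  \qquad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Put $P=\|Dg\|$, $Q=\|Dh\|$ and $s=|g_{\bar z}|=|h_z|$. Then $J_g=P(P-2s)$
and $J_h=Q(2s-Q)$, so
\[
  j=kP^2-Q^2-2s(kP-Q).
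\]
By hypothesis $kP-Q\ge0$, which gives the upper bound. Since $s\le P$ and
$s\le Q$, we have $(1+k)s\le kP+Q$. Hence
\[
  j\ge kP^2-Q^2-\frac2{1+k}(k^2P^2-Q^2)=\frac{1-k}{1+k}(kP^2+Q^2).
  \qedhere
\]
\end{proof}

\subsection{Fourier coefficients on circles}
Write $B_r=B(0,r)$ and $z=re^{i\vartheta}$. For
$\varphi\in W^{1,2}(B_R,\C)$ and $n\in\Z$, let
\[
  \widehat\varphi_n(r)=\frac1{2\pi}\int_0^{2\pi}
  \varphi(re^{i\vartheta})e^{-in\vartheta}\,\dd\vartheta.
\]
This function has a locally absolutely continuous representative on
$(0,R)$. The $n$th coefficients of $\partial_r\varphi$ and
$\partial_\vartheta\varphi$ are $\widehat\varphi_n'$ and
$in\widehat\varphi_n$ for a.e.\ $r$.

\begin{lemma}\label{lem:circles}
If $\varphi\in W^{1,2}(B_R,\C)$, then for a.e.\ $r\in(0,R)$,
\begin{align}
  \sum_{n\in\Z}n|\widehat\varphi_n(r)|^2
  &=\frac1\pi\int_{B_r}J_\varphi\dA,\label{eq:area}\\
  \sum_{n\in\Z}n^2|\widehat\varphi_n(r)|^2
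  &\le\frac{r^2}{2\pi}\int_0^{2\pi}
  \|D\varphi(re^{i\vartheta})\|^2\,\dd\vartheta<\infty,
  \label{eq:tangential}\\
  |\widehat\varphi_n(r)|
  &\le\frac1{\pi r}\int_{B_r}|\varphi_z|\dA\qquad(n\ge1).
  \label{eq:moment}
\end{align}
\end{lemma}
\begin{proof}
For smooth $\varphi$ and $n\ge1$, Green's formula gives
\[
  \int_{B_r}J_\varphi\dA
  =\frac12\Ima\int_0^{2\pi}\overline\varphi\,\partial_\vartheta\varphi
  \,\dd\vartheta,\qquad
  \int_{B_r}\bar z^{\,n-1}\varphi_z\dA=\pi r^n\widehat\varphi_n(r).
\]
The second identity implies \eqref{eq:moment}. The first identity, the
bound $|\partial_\vartheta\varphi|\le r\|D\varphi\|$ and Parseval's formula
imply \eqref{eq:area} and \eqref{eq:tangential}. In general, approximate
$\varphi$ in $W^{1,2}(B_R)$ by smooth maps. By Fubini's theorem, along a
subsequence the maps and their differentials converge in $L^2$ on almost
every circle, and the three statements pass to the limit.
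\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The monotonicity formula}\label{subsec:monotone}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
We may assume that $z_0=0$. Put
\[
  a_n=\widehat g_n,\qquad b_n=\widehat h_n,\qquad c_n=\widehat f_n,\qquad
  E(r)=\frac1\pi\int_{B_r}j\dA.
\]
Then $c_2=r^{1+\gamma}\psi$ and $\Phi=r^{-2\gamma}E+6\delta|\psi|^2$, so
$\Phi$ is locally absolutely continuous on $(0,R)$. All relations below
hold for a.e.\ $r$. Taking Fourier coefficients in
\[
  \partial_rf=e^{i\vartheta}g+e^{-i\vartheta}h,\qquad
  \partial_\vartheta f=ir\bigl(e^{i\vartheta}g-e^{-i\vartheta}h\bigr)
\]
gives
\begin{equation}\label{eq:compatibility}
  c_m'=a_{m-1}+b_{m+1},\qquad \frac{mc_m}r=a_{m-1}-b_{m+1}
  \qquad(m\in\Z).
\end{equation}
We need only the cases $m=0$ and $m=2$. They yield $a_{-1}=b_1$ and
\begin{equation}\label{eq:second-mode}
  2a_1=r^\gamma\bigl(r\psi'+(3+\gamma)\psi\bigr),\qquad
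  2b_3=r^\gamma\bigl(r\psi'-(1-\gamma)\psi\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 1: Morrey's argument.}
By \eqref{eq:area}, \eqref{eq:pointwise} and \eqref{eq:tangential},
\[
  E=\sum_{n\in\Z}n\bigl(k|a_n|^2+|b_n|^2\bigr),\qquad
  \frac r2E'=\frac{r^2}{2\pi}\int_0^{2\pi}j\,\dd\vartheta
  \ge\frac1K\sum_{n\in\Z}n^2\bigl(k|a_n|^2+|b_n|^2\bigr).
\]
Therefore
\[
  \frac r2E'-\gamma E\ge\sum_{n\in\Z}\lambda_n
  \bigl(k|a_n|^2+|b_n|^2\bigr),\qquad
  \lambda_n=n\left(\frac nK-\gamma\right).
\]
Since $0<\gamma<2/K$, we have $\lambda_n>0$ for $n\ne0,1$, while
$\lambda_0=0$. From \eqref{eq:parameters},
\[
  \lambda_1=-\delta,\qquad
  \lambda_3=\frac{9(K+1)}{K(2K+1)}=\frac{9\delta}k,\qquad
  k\lambda_{-1}+\lambda_1=(1-k)(1-\gamma)>0.
\]
We group $b_1$ with $a_{-1}=b_1$, and $a_1$ with $b_3$. This gives
\begin{equation}\label{eq:reduced}
  \frac r2E'-\gamma E\ge\frac\delta k\bigl(9|b_3|^2-k^2|a_1|^2\bigr)+S,
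\end{equation}
where
\[
  S=(1-k)(1-\gamma)|b_1|^2+k\sum_{n\ne\pm1}\lambda_n|a_n|^2
  +\sum_{n\ne1,3}\lambda_n|b_n|^2\ge0.
\]

\smallskip
\noindent\emph{Step 2: the second mode.}
By \eqref{eq:parameters}, the numbers $k(3+\gamma)$ and $3(1-\gamma)$ are
both equal to $\kappa=12k/(3+k)$. Hence \eqref{eq:second-mode} gives
\begin{align*}
  4r^{-2\gamma}\bigl(9|b_3|^2-k^2|a_1|^2\bigr)
  &=|3r\psi'-\kappa\psi|^2-|kr\psi'+\kappa\psi|^2\\
  &=(9-k^2)r^2|\psi'|^2-2(3+k)\kappa r\Rea\bigl(\psi'\overline\psi\bigr)\\
  &=(9-k^2)r^2|\psi'|^2-12kr\bigl(|\psi|^2\bigr)'.
\end{align*}
Multiply \eqref{eq:reduced} by $2r^{-1-2\gamma}$. The left-hand side
becomes $(r^{-2\gamma}E)'$, and the last identity produces the term
$-6\delta(|\psi|^2)'$ on the right. Moving this term to the left, we obtain
\begin{equation}\label{eq:derivative}
  \Phi'\ge\frac{\delta(9-k^2)}{2k}\,r|\psi'|^2+2r^{-1-2\gamma}S\ge0.
\end{equation}
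Thus $\Phi$ is nondecreasing.

\smallskip
\noindent\emph{Step 3: comparison with the energy.}
Integrating \eqref{eq:pointwise} gives $(k/K)I\le r^{-2\gamma}E\le kI$.
By \eqref{eq:second-mode}, \eqref{eq:moment} and the identity
$h_z=g_{\bar z}$,
\[
  2r^\gamma|\psi|=|a_1-b_3|
  \le\frac1{\pi r}\int_{B_r}\bigl(|g_z|+|h_z|\bigr)\dA
  =\frac1{\pi r}\int_{B_r}\|Dg\|\dA.
\]
So $4|\psi|^2\le I$ by the Cauchy--Schwarz inequality. Since
$\delta\le2k/3$ by \eqref{eq:parameters}, it follows that
$0\le6\delta|\psi|^2\le kI$. This proves \eqref{eq:comparison} for
a.e.\ $r$, and by continuity for every $r\in(0,R)$.
\end{proof}

\subsection{The endpoint estimate}\label{subsec:endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}]
For $0<r\le\rho<R$, Theorem~\ref{thm:monotone} gives
\[
  I(r)\le\frac Kk\Phi(r)\le\frac Kk\Phi(\rho)\le2K\,I(\rho).
\]
Letting $\rho\to R$ and using \eqref{eq:norms}, we obtain
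\eqref{eq:main-energy}.

Now let $B(z_0,2R)\Subset\Omega$. For each $y\in B(z_0,R)$ we may apply
\eqref{eq:main-energy} in $B(y,R)\subset B(z_0,2R)$. Hence $v=Df$ satisfies
the hypothesis of Lemma~\ref{lem:morrey} with
\[
  a=\gamma,\qquad M^2=6KR^{-2\gamma}\int_{B(z_0,2R)}|D^2f|^2\dA.
\]
This proves \eqref{eq:main-holder}, and therefore
$f\in C^{1,\gamma}_{\loc}(\Omega,\C)$.
\end{proof}

\subsection{Weak solutions and sharpness}\label{subsec:natural}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
The regularity and the estimates follow from Lemma~\ref{lem:natural} and
Theorem~\ref{thm:estimates}. For optimality we check the example of
\cite{ACFJK20}. The map $f_\gamma(z)=z^2|z|^{\gamma-1}$, with
$f_\gamma(0)=0$, is of class $C^1$, and
\[
  (f_\gamma)_z=\frac{3+\gamma}2\,r^\gamma e^{i\vartheta},\qquad
  (f_\gamma)_{\bar z}=-\frac{1-\gamma}2\,r^\gamma e^{3i\vartheta}.
\]
Because $k(3+\gamma)=3(1-\gamma)$, it solves \eqref{eq:autonomous} with
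\[
  \HH(\zeta)=-\frac k3\,\frac{\zeta^2}{\bar\zeta}\quad(\zeta\ne0),
  \qquad\HH(0)=0.
\]
This field is continuous, and $\|D\HH\|=2k/3+k/3=k$ away from the origin,
so \eqref{eq:lipschitz} holds. Finally, $|(f_\gamma)_z|$ is a positive
multiple of $|z|^\gamma$, so $(f_\gamma)_z$ is not $\alpha$-H\"older
continuous at $0$ for any $\alpha>\gamma$.
\end{proof}

\subsection{The case of equality}\label{subsec:equality}

\begin{proof}[Proof of Corollary~\ref{cor:equality}]
Let $z_0=0$. If $f=L+Af_\gamma$, then $\psi=A$ and $j$ is homogeneous of
degree $2\gamma-2$, so $\Phi$ is constant.

Conversely, if $\Phi$ is constant, then \eqref{eq:derivative} shows that
$\psi$ is a constant $A$ and that $S=0$ a.e. Since $a_{-1}=b_1$, it follows
that $a_n=0$ for $n\ne0,1$ and $b_n=0$ for $n\ne0,3$. By
\eqref{eq:compatibility}, we then have $c_m=0$ for $m\notin\{-1,0,1,2\}$,
as well as $c_0'=0$ and $c_{\pm1}'=c_{\pm1}/r$. The modes $m=0,\pm1$
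therefore add up to a real affine map, and the mode $m=2$ is $Af_\gamma$.
\end{proof}

\end{document}
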